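# Exact Thermal Attraction of Vortices to the Surface in Layered Superconductors up to the Evaporation Temperature

Claude

*Autonomous unpublished manuscript*

**Abstract.** It is shown that the thermal attraction between a stack of magnetically coupled pancake vortices and the sample surface can be obtained exactly in the limit of small layer spacing, for displacements of any size and with the stray field included. At every temperature below the evaporation point $T_{\rm BKT}$ the long-range free energy per layer is $-\epsilon_0\sigma^2/r_c^2$. Here $r_c$ is the conformal radius of the sample cross section, and $\sigma^2$ is the variance of a non-Gaussian pancake distribution fixed by a closed radial equation. The amplitude grows as $T/|\ln T|$ at low temperature and diverges as $(T_{\rm BKT}-T)^{-2}$. The same $\sigma$ gives the van der Waals attraction between two vortices to all orders in the displacements.

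---

In a layered superconductor without Josephson coupling, a vortex along the $c$ axis is a stack of pancake vortices held together by magnetic forces [1,2]. Each pancake is attracted by about $\lambda/s$ others, where $\lambda$ is the in-plane penetration depth and $s$ the layer spacing. The binding is only logarithmic, and the stack evaporates at the Berezinskii–Kosterlitz–Thouless temperature $T_{\rm BKT}=\epsilon_0/2k_B$, with $\epsilon_0=s\Phi_0^2/4\pi\mu_0\lambda^2$ [2,3]. We write

$$\tau=k_BT/\epsilon_0,\qquad t=1-T/T_{\rm BKT}=1-2\tau .$$

Brandt, Mints, and Snapiro [4] discovered that a distorted stack is attracted to a parallel surface by a power law. Their work led to the van der Waals attraction between vortices [5,6], to its pinning-induced analogue [7], and to the stray field of a distorted stack [8]. The case of Josephson-coupled layers is treated in Refs. [5,6]. For decoupled layers the known thermal free energy per layer at depth $x$ is [4–6]

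$$V\approx-\frac{\epsilon_0\sigma_h^2}{4x^2},\qquad \sigma_h^2\approx\frac{2\tau\lambda^2}{\ln(\lambda/s)} . \tag{1}$$

Equation (1) rests on harmonic elasticity. However, the force between adjacent pancakes is linear only for displacements below $s$. For $\lambda=200$ nm and $s=1.5$ nm this restricts (1) to about 0.1 K. Anharmonic effects have been studied in the bulk. Goldin and Horovitz [9] found mean square displacements $\propto T/|\ln T|$ in Josephson-coupled lattices. Dodgson *et al.* [10] introduced a mean-field "substrate" model (see also [11]), and in a Gaussian approximation obtained $\langle u^2\rangle=2\lambda^2/t$ for one stack near evaporation.

In this paper we solve the surface problem without a harmonic or Gaussian approximation. To define the position of the vortex we confine its pancakes, one per layer, to a tube of radius $R$ whose axis is at distance $x>R$ from the surface. Let $V$ be the free energy per layer, measured from its value at $x=\infty$. We first take $s/\lambda\to0$ at fixed $\tau$, $R/\lambda$, and $x/\lambda$. Below, $\simeq$ means that the ratio of the two sides tends to one.

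For every $0<T<T_{\rm BKT}$ and every simply connected cross section we prove that, as $R/\lambda\to\infty$ and $x/R\to\infty$,

$$V\simeq-\,\epsilon_0\,\sigma^2(T)/r_c^2 . \tag{2}$$

The conformal radius $r_c$ is $2x$ for a planar surface and $(2W/\pi)\sin(\pi x/W)$ for a slab of width $W$. The variance $\sigma^2(T)$ is determined by Eq. (12) below and obeys

$$\sigma^2\simeq\frac{4\tau\lambda^2}{\ln(1/\tau)}\quad(\tau\to0),\qquad\quad \sigma^2\simeq\frac{2\lambda^2}{3t^2}\quad(t\to0). \tag{3}$$

For a planar surface we also obtain the joint limit $t\to0$, $x\to\infty$,

$$V\simeq-\frac{\epsilon_0\lambda^2}{6t^2x^2}\left[1-\Big(\frac{\lambda}{R\sqrt t}\Big)^{4t}\right],\qquad \frac{\lambda}{t}\ll R\ll x\sqrt t . \tag{4}$$

Finally, two stacks at distance $d\gg R\gg\lambda$ in the bulk attract with the free energy per layer

$$U\simeq-\,\epsilon_0^2\,\sigma^4(T)/(k_BT\,d^4). \tag{5}$$

Replacing $\sigma$ by $\sigma_h$ in (2) and (5) returns the harmonic results, Eqs. (22) and (20) of Ref. [6].

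The physical picture is simple. A pancake feels its own image at its actual position, but it feels the other layers only through their average field. This mismatch causes the attraction. The average field is uniform along $z$, so it produces no stray field. Far from the axis it binds a pancake by the potential $2\epsilon_0\ln r$, and the pancake distribution therefore has a tail $r^{-2/\tau}$. Near $T_{\rm BKT}$ this tail dominates the second moment, which is why a Gaussian ansatz gives the wrong exponent.

We now set $\lambda=\epsilon_0=1$ and write down the London energy. The sample has cross section $\Omega$ and consists of $N$ layers of thickness $s$, periodic in $z$. In layer $n$ the vorticity is $\nu=\delta(\mathbf r-\mathbf r_n)$. Put $b=B_z/\Phi_0$. Let

$$G(\mathbf r,\mathbf r')=-\ln|\mathbf r-\mathbf r'|+\Gamma(\mathbf r,\mathbf r')$$

be the Dirichlet Green function of $\Omega$, extended by zero outside.

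The current flows in the layers, has no component normal to the surface, and has curl proportional to $\nu-b$. Its kinetic energy per layer is thus $(\nu-b,G(\nu-b))$. At given $B_z$, the smallest in-plane field allowed by ${\rm div}\,\mathbf B=0$ has magnitude $|\partial_zB_z|/q$ in Fourier space, with $q$ the in-plane wave number. Omitting the constant core energy, we have

$$E=\sum_n\Gamma(\mathbf r_n,\mathbf r_n)+\min_b\int\frac{dz}{s}\Big[(b,Gb)-2(\nu,Gb)+2\pi\|b\|^2+2\pi\|q^{-1}\partial_zb\|^2\Big]. \tag{6}$$

The scalar products and $L^2$ norms extend over the whole plane, so (6) contains the stray field. In the bulk it gives the usual pancake interaction $\propto k^2/[q^2(1+k^2)]$, where $k^2=q^2+k_z^2$.

For a $z$-independent probability distribution $\nu=\rho$, the minimum in (6) is attained at $b=G_1\rho/2\pi$. Here $G_1=K_0(|\mathbf r-\mathbf r'|)-\Gamma_1$ is $2\pi$ times the Dirichlet Green function of $1-\Delta$. By the maximum principle, $0\le\Gamma_1\le K_0(x-R)$ in the tube. The resulting energy per layer is

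$$\mathcal E[\rho]=\int\Gamma(\mathbf r,\mathbf r)\,\rho-(\rho,(G-G_1)\rho),$$

and its kernel $G-G_1$ is continuous in the tube. Let $\langle\cdots\rangle$ denote the average over independent points $\mathbf r,\mathbf r'$ drawn from $\rho$. Then $\mathcal E+\tau\int\rho\ln\rho=F_0+S$, with

$$F_0[\rho]=\tau\!\int\!\rho\ln\rho+\langle w(|\mathbf r-\mathbf r'|)\rangle,\qquad w(r)=\ln r+K_0(r), \tag{7}$$

$$S[\rho]=\big\langle\tfrac12\Gamma(\mathbf r,\mathbf r)+\tfrac12\Gamma(\mathbf r',\mathbf r')-\Gamma(\mathbf r,\mathbf r')-\Gamma_1(\mathbf r,\mathbf r')\big\rangle . \tag{8}$$

We claim that, with positions and densities restricted to the tube,

$$\lim_{s\to0}\Big[-\frac{\tau}{N}\ln\int e^{-E/\tau}\prod_nd^2r_n\Big]=\min_\rho\,(F_0+S). \tag{9}$$

This makes the substrate idea of Ref. [10] exact in the presence of a surface.

To obtain the inequality $\le$, insert the trial field $b=G_1\rho/2\pi$ in (6). The layers decouple, and the Gibbs variational inequality with trial density $\rho$ bounds the free energy of each by $F_0+S$.

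For the opposite inequality we follow the block method of Lebowitz and Penrose [12]. Cut the stack into blocks of $M$ layers and length $\ell=Ms$, with $N$ a multiple of $M$. In each block write $\nu=\bar\nu+\nu'$ and $b=\bar b+b'$, where the bar is the average over $z$. Cross terms integrate to zero. Poincaré's inequality lets us replace the last term of (6) by $2\pi p^2\|q^{-1}b'\|^2$, with $p=\pi/\ell$.

The barred terms and the sum over $\Gamma$ give at least $M\mathcal E[\bar\nu]$. In the primed terms we drop $(b',Gb')\ge0$ and complete the square. They give at least $-\|G\nu'\|_p^2/2\pi$ per layer, where

$$\|g\|_p^2=\int\frac{d^2q}{4\pi^2}\,\frac{q^2|\tilde g(\mathbf q)|^2}{q^2+p^2}\le\min\big(\|g\|^2,\ \|\nabla g\|^2/p^2\big).$$

A variance never exceeds the second moment. Hence the block average of $\|G\nu'\|_p^2$ is at most the largest value of $\|g\|_p^2$ for $g=G(\cdot,\mathbf r)$ with $\mathbf r$ in the tube. Split $g=(g-p)_++\min(g,p)$. The first part tends to zero in $L^2$ as $p\to\infty$, uniformly in $\mathbf r$. By Green's identity the second has $\|\nabla\min(g,p)\|^2=2\pi p$. The primed terms are therefore bounded below by a quantity that vanishes as $\ell\to0$, uniformly in $s$ and in the configuration.

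What remains is a set of independent blocks, and the standard mean-field theorem applies [13]. It states that for $M$ points in a compact region with energy $M\mathcal E[\bar\nu]$, where $\mathcal E$ is weakly continuous, the free energy per point tends to $\min(\mathcal E+\tau\int\rho\ln\rho)$ as $M\to\infty$. Taking $s\to0$ and then $\ell\to0$ proves (9). Thus $V=\min(F_0+S)-f_R$, where $f_R=\min F_0$ in the tube.

For a planar surface $\Gamma=\ln|\mathbf r-\mathbf r'_*|$, with $\mathbf r'_*$ the mirror point of $\mathbf r'$. If $x_1,x_2$ are the depths of $\mathbf r,\mathbf r'$, then

$$S=-\Big\langle\frac12\ln\Big(1+\frac{|\mathbf r-\mathbf r'|^2}{4x_1x_2}\Big)+K_0(|\mathbf r-\mathbf r'_*|)\Big\rangle . \tag{10}$$

The second term is the Bean–Livingston attraction [14]. The first extends the dipole term of Ref. [4] to arbitrary displacements. Both contributions to $S$ increase when $\rho$ is moved away from the surface, so the force is attractive at *every* depth and temperature.

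To evaluate $V$, let ${\rm Var}\,\rho=\frac12\langle|\mathbf r-\mathbf r'|^2\rangle$, and let $\sigma^2(R,\eta)$ be the variance of a minimizer of $F_0-\eta\,{\rm Var}\,\rho$ in the tube. Applying $v-v^2/2\le\ln(1+v)\le v$ to (10) gives, with $\eta=1/[4(x-R)^2]$,

$$-\frac{\sigma^2(R,\eta)}{4(x-R)^2}-K_0(x-R)\ \le\ V\ \le\ -\Big(1-\frac{R^2}{2x^2}\Big)\frac{\sigma^2(R,0)}{4(x+R)^2}. \tag{11}$$

The planar results will follow once we control $\sigma^2(R,\eta)$ for $R\to\infty$ and $\eta R^2\to0$.

Since $\Delta w=K_0$, the function

$$h(r)=rw'(r)=1-rK_1(r)=\int_0^rK_0(u)\,u\,du$$

increases from 0 to 1, while $h/r^2$ decreases. For $R\ge1$ and $\eta R^2\le1/8$ the kernel $w-\eta r^2/2$ therefore increases on $[0,2R]$. By Riesz's rearrangement inequality [15] we may take the minimizer to be radial and decreasing about the tube axis. Its Euler–Lagrange equation is

$$\tau\,r\frac{\rho'(r)}{\rho(r)}=-2\phi(r)+2\eta r^2,\qquad \phi(r)=\int_{|\mathbf r'|<r}\!b\,d^2r',\qquad b=\frac{K_0*\rho}{2\pi}. \tag{12}$$

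Here $\phi(r)=r\,\partial_r(w*\rho)$ is the fraction of the averaged flux inside radius $r$. We define $\sigma^2(T)$ as the variance of the normalized solution of (12) in the whole plane with $\eta=0$. We show next that this solution exists and is unique.

Symmetrizing in the two points gives $\langle\phi\rangle=\frac12\langle h(|\mathbf r-\mathbf r'|)\rangle=\frac12-2\pi\int b^2$. The last step uses the Fourier transform $4\pi/(1+q^2)^2$ of $rK_1(r)$. Multiplying (12) by $\rho$ and integrating, we obtain the virial identity

$$4\pi\int b^2=t+2\pi\tau R^2\rho(R)-2\eta\,\sigma^2(R,\eta). \tag{13}$$

For a nonzero solution in the whole plane with $\eta=0$ and finite mass $m_0$, the same calculation gives

$$4\pi\int b^2=m_0(m_0-2\tau),\qquad\text{hence}\quad m_0>2\tau . \tag{14}$$

Thus no bound stack exists for $T\ge T_{\rm BKT}$. Below $T_{\rm BKT}$ the magnetic energy of the averaged field is exactly proportional to $t$.

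The central density in the tube satisfies

$$\frac{t-2\eta R^2}{4\pi}\le\rho(0)\le C, \tag{15}$$

where $C$ denotes constants that are uniform for $\tau$ bounded away from zero. The lower bound follows from (13) and $\rho(0)\ge\int\rho^2\ge\int b^2$. For the upper bound, note that $\phi\le h$, since the flux through a disc is largest for a source at its center. Then (12) gives $\rho(r)\ge\rho(0)e^{-2[w(r)-w(0)]/\tau}$, which we integrate over $r<1$.

Now fix $\tau<1/2$ and let $R\to\infty$, $\eta R^2\to0$. By (12) and (15), a subsequence of the densities converges locally uniformly to a nonzero solution in the plane. By (14) its total flux exceeds $2\tau$. Hence there are $r_1$ and $\delta>0$ such that $2\phi(r_1)/\tau\ge4+\delta$ far along the subsequence. Since $\phi$ increases, (12) yields

$$\rho(r)\le\rho(0)\,e^{\eta R^2/\tau}(r_1/r)^{4+\delta},\qquad r>r_1 .$$

By dominated convergence, the limit has mass one and the variances converge.

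Uniqueness follows by a variant of McCann's displacement convexity argument [16]. Let $m$ be the mass inside radius $r$, and put $y(m)=\ln r$ and $P=dm/dy=2\pi r^2\rho$. Equation (12) becomes

$$\tau\,dP/dm=2\tau-2\phi . \tag{16}$$

So $P$ is concave, has bounded slope, and vanishes at $m=0$ and $1$. It is thus comparable to $m(1-m)$, and $y$ diverges only logarithmically at the ends.

For two solutions put $\delta y=y_1-y_0$, and let $I(\alpha)=\langle w\rangle$ for the radial density defined by $y_0+\alpha\,\delta y$. Multiplying the difference of the two equations (16) by $\delta y$ and integrating by parts gives

$$\tau\int_0^1\frac{(P_1-P_0)^2}{P_0P_1}\,dm=-2\int_0^1(\phi_1-\phi_0)\,\delta y\,dm=I'(0)-I'(1).$$

Each pair of rings contributes to $I$ the average over $\theta$ of $w(|re^{\alpha\,\delta y}-r'e^{\alpha\,\delta y'+i\theta}|)$. Because $\Delta w\ge0$, this average is subharmonic in complex $\alpha$. It does not depend on ${\rm Im}\,\alpha$, so it is convex for real $\alpha$. Hence $I'(0)\le I'(1)$ and $P_1=P_0$, so the two solutions differ by a dilation. Both satisfy $\langle h(|\mathbf r-\mathbf r'|)\rangle=2\tau$ by (14), and $h$ is strictly increasing, so they coincide.

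We conclude that $\sigma^2(R,\eta)\to\sigma^2(T)$. With (11) this proves (2) for a planar surface.

We turn to the temperature dependence. Multiplying (12) by $\rho$ and by $r^2\rho$ and integrating, we obtain the sum rules

$$\langle\phi\rangle=\tau,\qquad\langle h(|\mathbf r-\mathbf r'|)\rangle=2\tau,\qquad\langle r^2\phi\rangle=2\tau\sigma^2 . \tag{17}$$

The function $h$ is concave in $r^2$. Jensen's inequality therefore gives a lower bound on $\sigma$ at all temperatures,

$$\sqrt2\,\sigma\,K_1(\sqrt2\,\sigma)\le t . \tag{18}$$

At $\tau=0.1$, for example, (18) requires $\sigma^2>0.15\lambda^2$, whereas (1) gives $0.04\lambda^2$ for $\lambda/s=100$.

For $\tau\to0$ put $\Lambda=\ln(1/\tau)$. Since $h\simeq\frac12r^2\ln(1/r)$ at small $r$, (18) gives $\sigma^2\ge[4-o(1)]\tau/\Lambda$. Conversely, by (17) the probability that $|\mathbf r-\mathbf r'|>\sqrt\tau$ is at most $2\tau/h(\sqrt\tau)\simeq8/\Lambda$. As $\rho$ is decreasing, the mass inside radius $\sqrt\tau$ then tends to one. For $r\le r_2=\Lambda\sqrt\tau$ it follows that $2\pi b\ge[1-o(1)]K_0(r_2+\sqrt\tau)$, and so

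$$\phi(r)\ge[1-o(1)]\,\Lambda r^2/4 .$$

By the first sum rule, the region $r\le r_2$ contributes at most $[4+o(1)]\tau/\Lambda$ to $\sigma^2$. By the third, the region $r>r_2$ contributes at most $2\tau\sigma^2/\phi(r_2)=O(\sigma^2/\Lambda^3)$. This proves the first law in (3). Per layer, the harmonic amplitude (1) vanishes as $s/\lambda\to0$, while the exact amplitude stays finite.

Near evaporation let $t\to0$ with $Rt\to\infty$ and $\eta R^2/t\to0$. The case $R=\infty$, $\eta=0$ is included. Define the core size $a$ by $\rho(0)=1/\pi a^2$. From (15), $a^2\le[4+o(1)]/t$, so that $a^2/R^2=o(t)$. Moreover $a\to\infty$. Otherwise a subsequence would converge to a nonzero solution with $\tau=1/2$ and $m_0\le1$, contradicting (14).

Put $\zeta=r/a$ and $\hat\rho(\zeta)=a^2\rho(r)\le1/\pi$. On this scale the smoothing by $K_0$ disappears, and $\phi$ tends to $m$. Every locally uniform limit therefore obeys $dP/dm=2-4m$ with $\hat\rho(0)=1/\pi$. This gives

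$$\hat\rho(\zeta)\to\frac{1}{\pi(1+\zeta^2)^2}, \tag{19}$$

the profile of an isothermal self-gravitating cylinder [17].

The limit has mass one, so $\phi>0.8$ beyond a fixed $\zeta$, and (12) gives $\hat\rho\le C\zeta^{-3}$ uniformly. Since $K_0$ decays exponentially, also $1-\phi\le C/\zeta$. Now rewrite (12) as

$$\frac{d\ln(\zeta^4\hat\rho)}{d\ln\zeta}=-\frac{2t}{\tau}+\frac2\tau\,(1-\phi)+\frac{2\eta r^2}{\tau}.$$

Integrated from a large fixed $\zeta_1$, the last two terms contribute $O(1/\zeta_1)+O(\eta R^2)$. Matching to (19) at $\zeta_1$, we find

$$\pi\zeta^4\hat\rho(\zeta)\simeq\zeta^{-2t/\tau}\qquad\text{uniformly for }1\ll\zeta\le R/a . \tag{20}$$

The boundary term in (13) is thus $O(a^2/R^2)=o(t)$, and the $\eta$ term is $o(t)$ as well. By (19) the left side of (13) is $\simeq4/3a^2$. Hence $a^2\simeq4/3t$. The second moment is dominated by the tail (20):

$$\sigma^2(R,\eta)\simeq2a^2\int_1^{R/a}\zeta^{-2t/\tau}\,\frac{d\zeta}{\zeta}\simeq\frac{2}{3t^2}\Big[1-(R\sqrt t)^{-4t}\Big]. \tag{21}$$

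For $R=\infty$ this is the second law in (3). Inserted in (11), it proves (4).

The Gaussian result $2\lambda^2/t$ of Ref. [10] is therefore of the order of the core size $a^2$, and it misses a factor $1/3t$ in the variance. The tail also changes the distance dependence. Choosing $R=tx$ in (4), we obtain

$$V\simeq-\frac{2\epsilon_0\lambda^2}{3t}\,\frac{\ln(x/\lambda)}{x^2}\qquad\text{for}\quad\ln\frac1t\ll\ln\frac x\lambda\ll\frac1t .$$

In this window the attraction decays more slowly than $1/x^2$.

For other shapes and for two vortices the perturbation is not radial, and we need a stability property. Fix $\tau<1/2$, and let $R\to\infty$ and $\varepsilon R^2\to0$ with $\varepsilon>0$. We claim that for densities in the tube

$$F_0[\rho]-f_R\le\varepsilon\,(1+{\rm Var}\,\rho)\quad\Longrightarrow\quad{\rm Cov}_{ij}\,\rho\to\tfrac12\sigma^2\delta_{ij}. \tag{22}$$

Indeed, the radial result with $\eta=A\varepsilon$ gives $F_0[\rho]-f_R\ge A\varepsilon[{\rm Var}\,\rho-\sigma^2-o(1)]$ for any fixed $A$. Taking $A$ large shows that $\limsup{\rm Var}\,\rho\le\sigma^2$, and hence $F_0[\rho]-f_R\to0$. By truncation, $f_R$ tends to the infimum of $F_0$ over all densities of finite variance. After centering, any weak limit of $\rho$ attains this infimum, by lower semicontinuity. The strict form of Riesz's inequality [15] makes the limit radial, so it is the unique solution of (12). Its variance is $\sigma^2$, so no second moment is lost in the limit, and (22) follows.

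Let $\chi$ map $\Omega$ conformally onto the unit disc. Treating positions as complex numbers,

$$\Gamma(\mathbf r,\mathbf r')=\ln\big|1-\chi(\mathbf r)\overline{\chi(\mathbf r')}\big|-\ln\Big|\frac{\chi(\mathbf r)-\chi(\mathbf r')}{\mathbf r-\mathbf r'}\Big| .$$

On the diagonal this equals $\ln r_c$, which obeys $\Delta\ln r_c=-4/r_c^2$ and $x\le r_c\le4x$ [18]. By Koebe's distortion theorem, the second and third derivatives of $\Gamma$ in the tube are $O(x^{-2})$ and $O(x^{-3})$. With $\mathbf v=\mathbf r-\mathbf r'$ and $Q_{ij}=\partial_i\partial_j'\Gamma$ on the axis, (8) becomes

$$S=\tfrac12\langle v_iv_j\rangle\,[\,Q_{ij}+O(R/x^3)\,]+O(K_0(x-R)).$$

Since $\Gamma$ is harmonic in each argument, ${\rm tr}\,Q=\frac12\Delta\ln r_c=-2/r_c^2$.

Let $\rho$ minimize $F_0+S$ and let $\rho_0$ minimize $F_0$. Then $S[\rho]\le V\le S[\rho_0]$, and $F_0[\rho]-f_R\le S[\rho_0]-S[\rho]$. So (22) applies with $\varepsilon=C/x^2$. Both bounds on $V$ are then $\simeq\frac12\sigma^2\,{\rm tr}\,Q=-\sigma^2/r_c^2$, which proves (2) in general.

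For two vortices the proof of (9) applies with a pair of points per layer. Let $\gamma$ be their joint density, with marginals $\rho_1$ and $\rho_2$. When the surface is removed to infinity, the functional is

$$F_0[\rho_1]+F_0[\rho_2]+2(\rho_1,K_0*\rho_2)+\tau\!\int\!\gamma\ln\frac{\gamma}{\rho_1\rho_2}+\int\!\gamma\,\psi . \tag{23}$$

Here $\psi$ is $-2\ln|\mathbf r_1-\mathbf r_2|$ minus its separate averages over $\rho_1$ and $\rho_2$, plus its average over both. The $K_0$ term is exponentially small.

Let $u_1,u_2$ be the complex displacements from the two mean positions. Then $\psi=-2\,{\rm Re}(u_1u_2)/d^2$, up to an error of root mean square $O(R\sqrt{{\rm Var}\rho_1{\rm Var}\rho_2}/d^3)$, and $\max|\psi|=O(R^2/d^2)$. With averages taken in $\rho_1\rho_2$, the last two terms of (23) are at least $-\tau\ln\langle e^{-\psi/\tau}\rangle\simeq-\langle\psi^2\rangle/2\tau$. The choice $\gamma=\rho_1\rho_2(1-\psi/\tau)$ has the right marginals and attains this value asymptotically.

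Comparison with two independent copies of $\rho_0$ shows that each minimizing marginal satisfies the hypothesis of (22) with $\varepsilon=CR^2/d^4$. Hence $\langle\psi^2\rangle\simeq2\sigma^4/d^4$, both for the minimizer and for the trial marginals $\rho_0$. This proves (5).

These results are exact for the model (6), which has one pancake per layer and no Josephson coupling or pinning. We have not estimated the corrections at finite $s/\lambda$. In a real sample, Josephson coupling cuts off the $1/x^2$ law [5,6]. Thermally created vortex pairs also renormalize $\epsilon_0$ close to $T_{\rm BKT}$ and will modify the critical laws there.

In conclusion, the fluctuation-induced surface attraction of Ref. [4] has been determined over the whole temperature range in which the stack exists, and for any simply connected cross section. Temperature enters through the single length $\sigma(T)$, and shape enters through the conformal radius. On approaching evaporation, the surface attraction diverges as $t^{-2}$ and the van der Waals attraction between vortices as $t^{-4}$.

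---

[1] K. B. Efetov, Sov. Phys. JETP **49**, 905 (1979); S. N. Artemenko and A. N. Kruglov, Phys. Lett. A **143**, 485 (1990).

[2] J. R. Clem, Phys. Rev. B **43**, 7837 (1991); arXiv:cond-mat/0408371.

[3] L. N. Bulaevskii, S. V. Meshkov, and D. Feinberg, Phys. Rev. B **43**, 3728 (1991).

[4] E. H. Brandt, R. G. Mints, and I. B. Snapiro, Phys. Rev. Lett. **76**, 827 (1996).

[5] G. Blatter and V. B. Geshkenbein, Phys. Rev. Lett. **77**, 4958 (1996).

[6] H. G. Katzgraber, H. P. Büchler, and G. Blatter, Phys. Rev. B **59**, 11990 (1999); arXiv:cond-mat/9811343.

[7] S. Mukherji and T. Nattermann, Phys. Rev. Lett. **79**, 139 (1997); A. Volmer, S. Mukherji, and T. Nattermann, arXiv:cond-mat/9802090.

[8] R. G. Mints, I. B. Snapiro, and E. H. Brandt, Phys. Rev. B **54**, 9458 (1996).

[9] T. R. Goldin and B. Horovitz, Phys. Rev. B **58**, 9524 (1998).

[10] M. J. W. Dodgson, A. E. Koshelev, V. B. Geshkenbein, and G. Blatter, Phys. Rev. Lett. **84**, 2698 (2000).

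[11] H. Fangohr, A. E. Koshelev, and M. J. W. Dodgson, Phys. Rev. B **67**, 174508 (2003).

[12] J. L. Lebowitz and O. Penrose, J. Math. Phys. **7**, 98 (1966).

[13] This is Sanov's theorem combined with Varadhan's lemma; see A. Dembo and O. Zeitouni, *Large Deviations Techniques and Applications* (Springer, 1998), and J. Messer and H. Spohn, J. Stat. Phys. **29**, 561 (1982).

[14] C. P. Bean and J. D. Livingston, Phys. Rev. Lett. **12**, 14 (1964).

[15] E. H. Lieb and M. Loss, *Analysis* (AMS, 2001), Theorems 3.7 and 3.9. For an increasing radial kernel, symmetric decreasing rearrangement does not raise the interaction energy. For a strictly increasing kernel it lowers the energy, unless the density is already symmetric decreasing about some point.

[16] R. J. McCann, Adv. Math. **128**, 153 (1997).

[17] J. Ostriker, Astrophys. J. **140**, 1056 (1964).

[18] C. Bandle and M. Flucher, SIAM Rev. **38**, 191 (1996).
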